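\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Om}{\Omega}
\newcommand{\Oms}{\Omega^{\mathrm{Spin}}}
\newcommand{\cW}{\mathcal W}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\co}{\colon\,}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Hess}{\operatorname{Hess}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newenvironment{demo}{\par\noindent{\em Proof}. }{\hfill$\square$\par\medskip}
\newenvironment{labeleddemo}[1]{\par\noindent{\em #1}. }{\hfill$\square$\par\medskip}
\newenvironment{defn}{\begin{defin}\em}{\end{defin}}
\numberwithin{equation}{section}

\begin{document}
\title{The Yamabe invariant for fundamental groups\\ with abelian Sylow subgroups}
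\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Botvinnik and Rosenberg showed that a closed manifold of dimension $\ge5$,
whose fundamental group is finite with abelian Sylow subgroups, has
non-negative Yamabe invariant if its universal cover is non-spin, or if it
is spin and the group has odd order. We give a short proof, which needs
no Toda brackets and no induction on the rank of the group. The geometric
input is that a bordism class of a finite abelian group which dies in the
bordism of an ambient torus is represented by the link of a normal
crossing divisor, and that such a link collapses with bounded curvature.
Combined with a theorem of Stolz, the same argument removes the odd order
hypothesis in the spin case.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $M$ be a closed connected smooth manifold of dimension $n\ge3$. The
Yamabe constant of a conformal class $\mathcal C$ on $M$, and the Yamabe
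invariant of $M$, are
\[
Y(M,\mathcal C)=\inf_{g\in\mathcal C}
\frac{\int_M s_g\,d\!\vol_g}{\vol_g(M)^{(n-2)/n}},
\qquad
Y(M)=\sup_{\mathcal C}Y(M,\mathcal C),
\]
where $s_g$ is the scalar curvature. One has $Y(M)>0$ exactly when $M$
carries a metric of positive scalar curvature. The weaker condition
$Y(M)\ge0$ is much easier to satisfy: by a theorem of Petean \cite{P}, it
holds whenever $M$ is simply connected and $n\ge5$. Our purpose is to give
a simple proof of the following extension of Petean's theorem.

\begin{thm}[Botvinnik, Rosenberg {\cite[Theorem 1.1]{BR}}]\label{thm:A}
Let $M$ be a closed connected manifold of dimension $n\ge5$ whose
fundamental group $\pi$ is finite and has abelian Sylow subgroups. Then
$Y(M)\ge0$ in each of the following cases:
\begin{enumerate}
\item $M$ is spin and $\pi$ has odd order;
\item the universal cover of $M$ is non-spin \textup{(}$M$ need not be
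orientable\textup{)}.
\end{enumerate}
\end{thm}

Standard surgery and transfer arguments reduce the theorem to showing that
each bordism class of a finite abelian $p$-group $A$ contains a manifold
with $Y\ge0$. In \cite{BR} this is done one cyclic factor at a time. That
proof uses the Jung--Stolz reduction to homology and Landweber's K\"unneth
theorem, represents the torsion products by Toda brackets, and constructs
metrics on these.

We treat all the factors at once, and never look for generators of the
bordism of $A$ at odd primes. Embed $A=\prod\bZ/k_i$ in a torus $T^r$. A
map $N\to BA$ amounts to complex line bundles $L_1,\dots,L_r$ on $N$,
together with nowhere vanishing sections $\sigma_i$ of $L_i^{k_i}$. For
odd $p$, a reduced bordism class $[N]$ dies in the bordism of $BT^r$,
simply because the latter has no odd torsion. So $N$ bounds a manifold $W$
over which the $L_i$ extend. Extend the $\sigma_i$ generically. Their zero
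sets form a divisor $Z\subset W$ with normal crossings, and the map to
$BA$ extends over $W\setminus Z$. Thus $N$ is bordant over $BA$ to the
boundary of a neighborhood of $Z$. This boundary is a cross-section of a
cusp of finite volume and bounded curvature, so it has $Y\ge0$. At the
prime $2$ we need one more ingredient, namely Wall's classical description
of the $2$-torsion in oriented bordism.

The method also answers a question raised in \cite[Problem 5.10]{BR},
which to our knowledge had remained open.

\begin{thm}\label{thm:B}
Case \textup{1} of Theorem \ref{thm:A} holds without the assumption that
$\pi$ has odd order.
\end{thm}

Let us place the argument among earlier work. Besides \cite{BR}, the
closest results are those of Hanke on positive scalar curvature. For
elementary abelian groups of odd order, he showed by a calculation in
Brown--Peterson homology that bordism is generated by generalized products
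of lens spaces \cite{H1}. Later he treated non-spin atoral manifolds with
abelian fundamental group of odd order, using manifolds with
Baas--Sullivan singularities \cite{H2}. We do not address positive scalar
curvature, which is also the subject of the second main result of
\cite{BR}. The map $B\bZ/p\to\bC\bP^\infty$ is a familiar tool in bordism
calculations \cite{JW,H1}. Our cusp metric is modeled on that of Carlson
and Griffiths \cite{CaG}, and we estimate it in the rescaled coordinates
familiar from K\"ahler geometry \cite{RK}. The collapse of its
cross-sections is an instance of phenomena studied by Cheeger and Gromov
\cite{CG1,CG2}; see \cite{PP} for their bearing on the Yamabe invariant. We
verify it directly. Wall's generators were first applied to scalar
curvature by Gromov and Lawson \cite{GL}. What is new here is the use of
the divisor $Z$ to produce the required representatives.

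Section \ref{sec:top} contains the reduction to $p$-groups, and Section
\ref{sec:an} the cusp construction. Theorem \ref{thm:A} is proved in
Section \ref{sec:main}. Section \ref{sec:spin}, which is not needed for
Theorem \ref{thm:A}, proves Theorem \ref{thm:B}.

\section{Topological Reduction Tools}\label{sec:top}

We take two geometric theorems as known.

\begin{thm}[Petean \cite{P}]\label{thm:petean}
A closed simply connected manifold of dimension $\ge5$ has $Y\ge0$.
\end{thm}

\begin{thm}[Petean, Yun \cite{PY}; see also \cite{Kob,GL,ADH}]\label{thm:surg}
For closed manifolds of dimension $\ge3$, the property that every
component has $Y\ge0$ is preserved by surgeries of codimension $\ge3$.
\end{thm}

If $\lambda$ is a real line bundle over a space $X$, let
$\Om_n(X;\lambda)$ be the bordism group of closed $n$-manifolds $N$
equipped with a map $f\co N\to X$ and an orientation of
$TN\oplus f^*\lambda$. For trivial $\lambda$ this is the oriented bordism
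group $\Om_n(X)$.

\begin{defn}
An element of $\Om_n(X;\lambda)$ or of $\Oms_n(X)$ is \emph{good} if it
has a representative all of whose components have $Y\ge0$. The empty
manifold is allowed.
\end{defn}

The good classes form a subgroup, and maps of spaces send good classes to
good classes. For $n\ge5$, every element of $\Om_n$ or $\Oms_n$ has a
simply connected representative, and so is good by Theorem
\ref{thm:petean}.

Now let $M$ be closed and connected, of dimension $n\ge5$, with finite
fundamental group $\pi$. Assume that $M$ is spin or that its universal
cover is non-spin. Let $\lambda$ be the line bundle on $B\pi$ given by the
orientation character of $M$. For a subgroup $H\subseteq\pi$ put
\[
h_n(H)=
\begin{cases}
\Oms_n(BH)&\text{if $M$ is spin,}\\
\Om_n(BH;\lambda)&\text{if the universal cover of $M$ is non-spin.}
\end{cases}
\]
The classifying map $f\co M\to B\pi$ gives a class $[M]\in h_n(\pi)$. The
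next two statements are standard.

\begin{prop}\label{prop:bord}
If $[M]\in h_n(\pi)$ is good, then $Y(M)\ge0$.
\end{prop}
\begin{demo}
The group $h_n(\pi)$ is the bordism group of manifolds with $B$-structure,
where $B$ is $B\pi\times B\mathrm{Spin}$ or $B\pi\times BSO$. The structure
map $M\to B$, given by $f$ and $TM\oplus f^*\lambda$, is bijective on
$\pi_1$. It is onto on $\pi_2$, since $\pi_2(B)=0$ in the first case, while
in the second $\pi_2(B)=\bZ/2$ and $w_2(M)$ is non-zero on some
$2$-sphere. An $n$-manifold, $n\ge5$, with $2$-connected structure map is
obtained from any $B$-bordant manifold by surgeries of codimension $\ge3$
(see \cite{RS}, or the proof of \cite[Theorem 1.5]{EF}). Now apply Theorem
\ref{thm:surg}.
\end{demo}

\begin{lemma}[cf.\ Kwasik, Schultz \cite{KS}]\label{lem:sylow}
The group $h_n(\pi)$ is the sum of the images of the groups $h_n(\pi_p)$,
where $\pi_p$ is a Sylow $p$-subgroup and $p$ runs over the primes.
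\end{lemma}
\begin{demo}
For a subgroup $H$ of index $m$, let $\tau_H$ be the endomorphism of
$h_n(\pi)$ that replaces $N\to B\pi$ by the $m$-sheeted covering of $N$
pulled back from $BH\to B\pi$. It factors through $h_n(H)$. The same
operation is defined, naturally, on the bordism of any pair of
subcomplexes of $B\pi$. On the $k$-skeleton relative to the
$(k-1)$-skeleton it is multiplication by $m$, because the covering is
trivial over each cell. Hence $\tau_H-m$ strictly lowers the skeletal
filtration of $h_n(\pi)$.

Choose integers $a_p$, almost all zero, with $\sum a_p[\pi:\pi_p]=1$, and
put $\tau=\sum a_p\tau_{\pi_p}$. Then $1-\tau$ lowers the filtration, so
$(1-\tau)^{n+1}=0$. Therefore $\tau$ is onto.
\end{demo}

\section{Analytic Tools}\label{sec:an}

We detect non-negativity of $Y$ by the following well-known criterion.

\begin{lemma}\label{lem:crit}
Let $N$ be a closed manifold of dimension $n\ge3$. Suppose that $N$ has a
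metric with $s\ge0$, or a sequence of metrics with uniformly bounded
scalar curvature and volume tending to $0$. Then every component of $N$
has $Y\ge0$.
\end{lemma}
\begin{demo}
We may assume $N$ connected. Put $s_-=\max(-s_g,0)$. By H\"older's
inequality, the value of the Yamabe functional at $u^{4/(n-2)}g$ is
\[
\frac{\int_N\bigl(\frac{4(n-1)}{n-2}|du|^2+s_gu^2\bigr)\,d\!\vol_g}
{\|u\|_{2n/(n-2)}^2}\ \ge\ -\|s_-\|_{n/2}.
\]
So $Y(N)\ge-\|s_-\|_{n/2}$ for every metric $g$.
\end{demo}

The next theorem is the only metric construction of any substance in the
paper.

\begin{thm}\label{thm:cusp}
Let $W$ be a compact $(n+1)$-manifold, $n\ge3$, and let
$\sigma_1,\dots,\sigma_r$ be smooth sections of complex line bundles
$E_1,\dots,E_r$ over $W$, without zeros on $\partial W$. Assume that for
every non-empty $I\subseteq\{1,\dots,r\}$ the section
$(\sigma_i)_{i\in I}$ of $\bigoplus_{i\in I}E_i$ is transverse to the zero
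section. Put $Z=\bigcup_i\sigma_i^{-1}(0)$. Then $W\setminus Z$ contains a
compact codimension-zero submanifold $V$ with
$\partial V=\partial W\sqcup N'$, where $N'$ has metrics with uniformly
bounded sectional curvature and volume tending to $0$. In particular,
every component of $N'$ has $Y\ge0$.
\end{thm}
\begin{demo}
If $Z$ is empty, take $V=W$. Otherwise choose a Riemannian metric $g_0$ on
$W$, Hermitian metrics on the $E_i$ with $|\sigma_i|\le e^{-1}$, and
unitary connections $\nabla$. On $W\setminus Z$ define
\[
x_i=-\log|\sigma_i|\ge1,\qquad
g=g_0+\sum_{i=1}^r\frac{|\nabla\sigma_i|^2}{x_i^2\,|\sigma_i|^2},\qquad
\rho=\log(x_1+\dots+x_r).
\]
Here $|\nabla\sigma_i|^2$ is the quadratic form
$v\mapsto|\nabla_v\sigma_i|^2$. The function $\rho$ is proper on
$W\setminus Z$. We claim that there are constants $C$ and $t_0$ such that
the set $\{\rho\ge t_0\}$ misses $\partial W$, has finite $g$-volume, and
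satisfies
\begin{equation}\label{eq:bounds}
|\sec_g|\le C,\qquad C^{-1}\le|d\rho|_g\le C,\qquad|\Hess_g\rho|_g\le C.
\end{equation}

Since $Z$ is compact, and $\rho$ is bounded outside any neighborhood of
$Z$, it is enough to prove this near a given point $q\in Z$. Let
$I=\{i:\sigma_i(q)=0\}$. In local unitary frames, the $\sigma_i$ with
$i\in I$ become complex functions $z_i$, and their connections become
$d+\sqrt{-1}\,\omega_i$ for real $1$-forms $\omega_i$. By transversality,
the $z_i$ are part of a coordinate system $(z,y)$ centered at $q$, with
$y\in\bR^{n+1-2|I|}$. Let $U$ be a small closed coordinate ball about $q$
on which the other sections have no zeros. Writing
$z_i=\exp(-x_i+\sqrt{-1}\,\theta_i)$, we have on $U\setminus Z$
\[
g=g_1+\sum_{i\in I}\frac{dx_i^2+(d\theta_i+\omega_i)^2}{x_i^2},
\qquad e^\rho=\varphi+\sum_{i\in I}x_i,
\]
where the metric $g_1$, the forms $\omega_i$ and the function
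$\varphi\ge0$ are smooth on all of $U$.

Fix a point $q'\in U\setminus Z$ and put $c_i=x_i(q')\ge1$. Near $q'$ use
the coordinates $(\xi,\eta,y)$ given by $x_i=c_i\xi_i$ and
$\theta_i=c_i\eta_i$, so that $\xi_i(q')=1$ and
\begin{equation}\label{eq:rescaled}
g=g_1+\sum_{i\in I}\frac{d\xi_i^2+(d\eta_i+\omega_i/c_i)^2}{\xi_i^2},
\qquad e^\rho=\varphi+\sum_{i\in I}c_i\xi_i.
\end{equation}
In what follows, everything is computed in these coordinates and evaluated
at $q'$, and ``bounded'' means bounded independently of $q'$.

The $k$th derivatives of $z_i=\exp\bigl(c_i(-\xi_i+\sqrt{-1}\,\eta_i)\bigr)$
have modulus at most $c_i^ke^{-c_i}$, which is bounded. By the chain rule,
$\varphi$ and the coefficients of $g_1$ and $\omega_i$ are bounded,
together with their first two derivatives. By \eqref{eq:rescaled}, the
same holds for the coefficients of $g$. Moreover, $|dy|^2$ and
$\omega_i^2$ are at most a constant times $g_1$, and
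\[
d\eta_i^2\le2(d\eta_i+\omega_i/c_i)^2+2\omega_i^2 .
\]
So $g$ is at least a fixed positive multiple of
$|d\xi|^2+|d\eta|^2+|dy|^2$. Thus the inverse matrix of $g$, the
Christoffel symbols and the curvature are all bounded. The volume element
of $g$ is at most a constant times
\[
d\xi\,d\eta\,dy=dy\prod_{i\in I}\frac{dx_i\,d\theta_i}{x_i^2},
\]
and the right-hand side has finite integral over $U\setminus Z$.

Put $c=\sum_{i\in I}c_i$, so that $e^\rho=c+\varphi\ge c\ge1$. By
\eqref{eq:rescaled}, the first two derivatives of $e^\rho$ are at most a
constant times $c$. Hence those of $\rho$ are bounded, and so are
$|d\rho|_g$ and $|\Hess_g\rho|_g$. Finally, the vector
$v=\sum_{i\in I}\partial/\partial\xi_i$ has bounded length, and
\[
v(\rho)=\frac{c+v(\varphi)}{c+\varphi}\ge\frac12
\]
once $\rho$, and with it $c$, is large. This proves the claim.

As $\rho$ is proper and has no critical points in $\{\rho\ge t_0\}$, the
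level sets $N_t=\rho^{-1}(t)$, $t\ge t_0$, are closed manifolds, all
diffeomorphic to $N'=N_{t_0}$. By \eqref{eq:bounds} their second
fundamental forms are uniformly bounded, and hence, by the Gauss equation,
so are their sectional curvatures. The coarea formula gives
\[
\int_{t_0}^\infty\vol(N_t)\,dt=\int_{\{\rho\ge t_0\}}|d\rho|_g\,d\!\vol_g<\infty,
\]
so $\inf_t\vol(N_t)=0$. Take $V=\{\rho\le t_0\}$. The last assertion
follows from Lemma \ref{lem:crit}.
\end{demo}

\section{Non-Negativity of the Yamabe Invariant}\label{sec:main}

Throughout this section $n\ge5$, and $A=\bZ/k_1\times\dots\times\bZ/k_r$ is
an abelian $p$-group, with all $k_i>1$. Regarding $\bZ/k_i$ as a group of
roots of unity, we get $A\subset T^r$ and a map
\[
j\co BA\to BT^r=(\bC\bP^\infty)^r.
\]

\begin{prop}\label{prop:kernel}
Every element of the kernel of $j_*\co\Om_n(BA)\to\Om_n(BT^r)$ is good. The
same is true for spin bordism.
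\end{prop}
\begin{demo}
A principal $A$-bundle determines complex line bundles $L_1,\dots,L_r$ and
nowhere vanishing sections $\sigma_i$ of $L_i^{\otimes k_i}$. Conversely,
from such data we recover the $A$-bundle as the set of $(v_1,\dots,v_r)$
with $v_i\in L_i$ and $v_i^{\otimes k_i}=\sigma_i$. The map $j$ forgets the
sections.

So if $j_*[N\to BA]=0$, then $N$ bounds a compact oriented (or spin)
manifold $W$ over which the $L_i$ extend. Extend $\sigma_1,\dots,\sigma_r$
over $W$ in turn, making each transverse to zero on $W$ and on every
intersection of the earlier zero sets. Theorem \ref{thm:cusp} then applies
with $E_i=L_i^{\otimes k_i}$. The $\sigma_i$ have no zeros on the resulting
manifold $V$, so the $A$-bundle extends over $V$. Hence $V$ is a bordism
over $BA$ from $N$ to $N'$.
\end{demo}

Recall that $\Om_*$ has no odd torsion \cite{Mil}, and that its torsion is
killed by $2$ \cite{Wall}. The Atiyah--Hirzebruch spectral sequence shows
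that $\Om_*(BT^r)$ is a free $\Om_*$-module, on the products of complex
projective spaces. Therefore
\begin{equation}\label{eq:tors}
\text{all torsion in $\Om_*(BT^r)$ is killed by $2$.}
\end{equation}
The same spectral sequence shows that the reduced groups
$\widetilde\Om_n(BA)$ and $\widetilde\Om^{\mathrm{Spin}}_n(BA)$ are finite
$p$-groups. Since $\Om_n$ and $\Oms_n$ consist of good classes, only these
reduced groups need attention.

\begin{thm}\label{thm:odd}
If $p$ is odd, every element of $\Om_n(BA)$ and of $\Oms_n(BA)$ is good.
\end{thm}
\begin{demo}
Spin and oriented bordism agree after inverting $2$. So by
\eqref{eq:tors}, neither $\Om_n(BT^r)$ nor $\Oms_n(BT^r)$ has $p$-torsion.
Thus $j_*$ vanishes on the reduced groups, and Proposition
\ref{prop:kernel} applies.
\end{demo}

This already suffices for all groups of odd order. For $p=2$ we use
Wall's bordism theory. Let $\mu$ be the M\"obius bundle on $S^1=\bR/\bZ$,
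and put
\[
\cW_n(X;\lambda)=\Om_n(S^1\times X;\mu\otimes\lambda),
\]
omitting $\lambda$ when it is trivial. An element is represented by a
closed manifold $N$ with maps $u\co N\to S^1$ and $f\co N\to X$ such that
\begin{equation}\label{eq:w1}
w_1(N)=u^*w_1(\mu)+f^*w_1(\lambda),
\end{equation}
together with a choice of twisted orientation. The product
$(N\times N',u+u')$ makes $\cW_*=\cW_*(\mathrm{pt})$ a ring and
$\cW_*(X;\lambda)$ a module over it.

\begin{thm}[Wall \cite{Wall}, Atiyah \cite{At}; see {\cite[Chapter VIII]{Stong}}]\label{thm:wall}
The ring $\cW_*$ embeds in the unoriented bordism ring; in particular
$2\cW_*=0$. It is generated by manifolds of the following kinds:
\begin{enumerate}
\item complex projective spaces, with $u$ constant;
\item Dold manifolds $(S^m\times\bC\bP^l)/\bigl((x,z)\sim(-x,\bar z)\bigr)$
with $m$ odd and $l$ even, with $u$ constant;
\item mapping tori of the involutions of these Dold manifolds induced by a
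reflection of $S^m$, with $u$ the projection to $S^1$.
\end{enumerate}
\end{thm}

Call $(N,u,f)$ \emph{standard} if $N$ has a metric with $s\ge0$ for which
$du$ is parallel. Products and disjoint unions of standard triples are
standard. So are the generators above, with their obvious metrics, since
the involutions in 3 are isometries.

\begin{lemma}\label{lem:standard}
Let $p=2$. For any real line bundle $\lambda$ on $BA$, every element of
$\cW_*(BA;\lambda)$ has a standard representative. Also,
$j_*\co\cW_*(BA)\to\cW_*(BT^r)$ is onto.
\end{lemma}
\begin{demo}
Since $2\cW_*=0$, the Atiyah--Hirzebruch spectral sequence of
$\cW_*(X;\lambda)$ has $E^2=H_*(X;\bF_2)\otimes\cW_*$ as a $\cW_*$-module.
Hence any set of elements whose fundamental classes span $H_*(X;\bF_2)$
generates $\cW_*(X;\lambda)$ over $\cW_*$. So for both assertions it
suffices to find standard triples whose fundamental classes span
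$H_*(BA;\bF_2)$, and whose images span $H_*(BT^r;\bF_2)$. By taking
products, we may assume that $A$ is cyclic.

Then $H^*(BA;\bF_2)$ has basis $x^i$, $x^iy$ ($i\ge0$), where $y$ has degree
$1$ and $x$ is the pull-back of the generator of $H^2(BT^1;\bF_2)$. The
subgroup of order $2$ gives a map $\bR\bP^\infty\to BA$, under which $x$
pulls back to the square of the generator $t\in H^1(\bR\bP^\infty;\bF_2)$.
Let $K_0$ be a point, and for $i\ge1$ define $K_i\to\bR\bP^\infty\to BA$ as
follows.
\begin{itemize}
\item If $\lambda$ is non-trivial on $\bR\bP^\infty$, let
$K_i=\bR\bP^{2i}$, with $u$ constant.
\item Otherwise, let $u\co K_i\to S^1$ be the projective bundle of
$\mu\oplus\bR^{2i-1}$, mapped to $\bR\bP^\infty$ by its tautological line
bundle. This is the mapping torus of an orientation-reversing isometry of
$\bR\bP^{2i-1}$, and on it $t^{2i}=t^{2i-1}u^*w_1(\mu)\ne0$.
\end{itemize}
In both cases \eqref{eq:w1} holds, $K_i$ is standard, and $x^i[K_i]=1$. In
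particular the $K_i$ span $H_*(BT^1;\bF_2)$.

Let $f\co S^1\to BA$ represent a generator of $A$, and take $u$ constant or
the identity, so that \eqref{eq:w1} holds. Map $K_i\times S^1$ to $BA$ by
means of the group structure of $BA$. The classes $x$, $y$ and
$w_1(\lambda)$ are primitive. So $K_i\times S^1$ satisfies \eqref{eq:w1},
it is standard, and $x^iy\,[K_i\times S^1]=1$.
\end{demo}

\begin{thm}\label{thm:two}
If $p=2$, every element of $\Om_n(BA;\lambda)$ is good, for every
$\lambda$.
\end{thm}
\begin{demo}
Suppose first that $\lambda$ is non-trivial. Choose a based loop
$\gamma\co S^1\to BA$ with $\gamma^*\lambda\cong\mu$. The map
$S^1\times BA\to BA$, $(\theta,b)\mapsto\gamma(\theta)\cdot b$, pulls
$\lambda$ back to $\mu\otimes\lambda$ and is the identity on
$\{0\}\times BA$. So it induces a surjection
$\cW_n(BA;\lambda)\to\Om_n(BA;\lambda)$, which does not change underlying
manifolds. By Lemma \ref{lem:standard}, every class has a representative
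with $s\ge0$, and is therefore good.

Now let $\lambda$ be trivial. Passing to a regular fiber of $u$ defines a
natural homomorphism $\partial\co\cW_{n+1}(X)\to\Om_n(X)$. Its image
contains every class $[N]$ with $2[N]=0$: take an oriented null-bordism of
$N\sqcup N$ over $X$, glue the two copies of $N$ together, and let $u$ wrap
a collar of the seam once around $S^1$.

Let $\alpha\in\widetilde\Om_n(BA)$. Then $2j_*\alpha=0$ by \eqref{eq:tors},
so $j_*\alpha$ is in the image of $\partial$. By Lemma \ref{lem:standard},
$j_*\alpha=\partial j_*\beta=j_*\partial\beta$ for some
$\beta\in\cW_{n+1}(BA)$, and $\beta$ has a standard representative
$(N,u,f)$. A component of $N$ on which $u$ is constant misses a regular
fiber. On any other component $du$ is parallel and non-zero, so the metric
is locally the product of the fiber with an interval. Thus the fiber has
$s\ge0$, and $\partial\beta$ is good. By Proposition \ref{prop:kernel},
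$\alpha-\partial\beta$ is good as well, and hence so is $\alpha$.
\end{demo}

\begin{labeleddemo}{Proof of Theorem \ref{thm:A}}
By Proposition \ref{prop:bord} and Lemma \ref{lem:sylow}, it is enough to
show that each $h_n(\pi_p)$ consists of good classes. If $p$ is odd, then
$\lambda$ is trivial on $B\pi_p$, and Theorem \ref{thm:odd} applies. If
$p=2$, then in case 1 the group $\pi_2$ is trivial and Theorem
\ref{thm:petean} applies, while in case 2 we use Theorem \ref{thm:two}.
\end{labeleddemo}

\section{Spin Manifolds with Fundamental Group of Even Order}\label{sec:spin}

Let $D\co M\mathrm{Spin}\to ko$ be the Atiyah--Bott--Shapiro orientation.
We need two facts about it, both valid after localization at $2$.

\begin{thm}[Anderson, Brown, Peterson \cite{ABP}; Stolz \cite{St}]\label{thm:ko}
Localize at $2$.
\begin{enumerate}
\item There is a map of spectra $e\co ko\to M\mathrm{Spin}$ with
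$D\circ e\simeq\mathrm{id}$.
\item For any CW complex $X$, the kernel of $D_*\co\Oms_n(X)\to ko_n(X)$ is
generated by manifolds of positive scalar curvature.
\end{enumerate}
\end{thm}

With these in hand, we do not have to compute $ko_*(BA)$. The following
easy calculation takes its place.

\begin{lemma}\label{lem:free}
The group $\widetilde{ko}_*(BT^r)$ is torsion-free.
\end{lemma}
\begin{demo}
Stably, $BT^r$ is a wedge of spaces $\bC\bP^\infty\wedge X$, where $X$ is
$S^0$ or a smash power of $\bC\bP^\infty$. Filter such a space by the
$\bC\bP^{2m}\wedge X$. Since $Sq^2x^{2m-1}=x^{2m}$, the successive
quotients are stably $\Sigma^{4m-4}\bC\bP^2\wedge X$. By Wood's theorem,
$ko\wedge\bC\bP^2\simeq\Sigma^2ku$ (see \cite{BG}). As $X$ has only even
cells, the reduced $ko$-homology of each quotient is thus free abelian and
concentrated in even degrees. The exact sequences of the filtration give
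the same conclusion for $\bC\bP^\infty\wedge X$.
\end{demo}

\begin{labeleddemo}{Proof of Theorem \ref{thm:B}}
In view of the proof of Theorem \ref{thm:A}, it remains to show that every
$\alpha\in\widetilde\Om^{\mathrm{Spin}}_n(BA)$ is good when $A$ is an
abelian $2$-group. This bordism group is a finite $2$-group, so we may work
$2$-locally. Put $\beta=e_*D_*\alpha$. Then $D_*(\alpha-\beta)=0$, so
$\alpha-\beta$ is good by Theorem \ref{thm:ko}. The class $j_*D_*\alpha$ is
torsion, and so vanishes by Lemma \ref{lem:free}. Hence
$j_*\beta=e_*j_*D_*\alpha=0$, and $\beta$ is good by Proposition
\ref{prop:kernel}.
\end{labeleddemo}

We close with two questions that our argument leaves open.

\begin{prob}
Does Theorem \ref{thm:A} hold for a non-spin manifold whose universal cover
is spin? This would call for a twisted form of Theorem \ref{thm:B}.
\end{prob}

\begin{prob}
Can the hypothesis on the Sylow subgroups be dropped? Commutativity enters
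through the embedding $A\subset T^r$, which confines the obstruction to
extending an $A$-bundle to a divisor with normal crossings.
\end{prob}

\end{document}
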